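# One-Pass Maximization over k-Extendible Systems, k-Systems and k Matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

Epstein, Levin, Mestre and Segev approximate weighted matching in one pass by keeping a maximal solution in each geometric weight class, trying several shifts of the classes, and merging greedily. We show that this method is asymptotically optimal for two much more general kinds of constraint. The best one-pass semi-streaming ratio is $(1+o(1))k\ln k$ for $k$-extendible systems and $(1+o(1))k^2$ for $k$-systems. Both statements hold for linear and for submodular objectives. The first closes the gap between $k$ and $O(k\log k)$ left by Feldman and Haba.

In contrast, we give a $(k+\varepsilon)$-approximation for the weighted intersection of $k$ matroids. This is the ratio conjectured by Garg, Jordan and Svensson.

## 1. Results and previous work

An *independence system* is a nonempty family of sets closed under taking subsets. A *base* of a set $X$ is a maximal independent subset of $X$. We consider three standard classes, each contained in the next.

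- A **$k$-matchoid** consists of matroids on sets $E_i$, with each element in at most $k$ of them. A set $X$ is independent if each $X\cap E_i$ is independent in matroid $i$. This includes the intersection of $k$ matroids.
- A system is **$k$-extendible** if, whenever $A\subseteq B$, $e\notin B$, and both $B$ and $A+e$ are independent, some $Y\subseteq B\setminus A$ with $|Y|\le k$ makes $(B\setminus Y)+e$ independent.
- In a **$k$-system**, $|I|\le k|B|$ for every set $X$, every base $B$ of $X$ and every independent $I\subseteq X$.

The $n$ elements arrive in adversarial order, and $n$ is known. At the end, the algorithm outputs an independent set, aiming to maximize a nonnegative function $f$. Let $\rho$ be the largest size of an independent set. *Semi-streaming* means memory $\rho\cdot\mathrm{polylog}\,n$ for fixed $k$ and $\varepsilon$.

As in [FNSZ], oracle queries may involve only elements that have already arrived. Our algorithms run in polynomial time and query only elements in memory. Our lower bounds count bits, and allow randomization, arbitrary encodings and unlimited computation.

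**Theorem 1 ($k$-extendible systems).** Let $k$ be sufficiently large.

(a) There is a threshold $k\ln k-O(\sqrt k\log^2k)$ such that any one-pass algorithm with a smaller ratio needs $n/\mathrm{poly}(k)$ bits. This holds for linear $f$, with $\rho\le\mathrm{poly}(k)$ and $n$ arbitrarily large.

(b) For nonnegative submodular $f$, ratio $k(\ln k+\ln\ln k+1+o(1))$ is achievable in one pass, storing $O(\rho\log^2k\log(kn))$ elements.

**Theorem 2 ($k$-systems).** Let $k\ge2$ be an integer and $0<\varepsilon<1$.

(a) Ratio $k^2-\varepsilon$ in one pass needs $n/\mathrm{poly}(k/\varepsilon)$ bits. This holds for linear $f$, with $\rho$ bounded in terms of $k,\varepsilon$ and $n$ arbitrarily large.

(b) For nonnegative submodular $f$, ratio $k^2+O(k^{7/4})$ is achievable in one pass, storing $O(\rho k^{1/4}\log(kn))$ elements.

**Theorem 3 ($k$-matchoids).** Let $0<\varepsilon<1$, and suppose that each matroid has its own oracle. The following ratios are achievable in one pass, storing $O(k^2\varepsilon^{-1}\rho\log(kn/\varepsilon))$ elements:

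- $k+\varepsilon$ for linear $f$;
- $(\sqrt k+1)^2+\varepsilon$ for monotone submodular $f$;
- $(\sqrt{k+1}+1)^2+\varepsilon$ for nonnegative submodular $f$.

All the algorithms are deterministic for linear or monotone $f$. Otherwise the guarantees hold in expectation.

The table compares these results with the best previous bounds; see also [BFLS] for a recent summary.

| Setting | Previous best | This paper |
|---|---|---|
| $k$-extendible, lower bound | $k$ [FNSZ] | $k\ln k-o(k)$ |
| $k$-extendible, algorithm | $O(k\log k)$ [FH, HKFK] | $(1+o(1))k\ln k$ |
| $k$-system, lower bound | $\Omega(k^2)$, for algorithms storing elements explicitly [BFLS] | $k^2$, for all algorithms |
| $k$-system, submodular | $O(k^2\log k)$ [HKFK] | $(1+o(1))k^2$ |
| $k\ge3$ matroids, linear | $\min\{k^2+\varepsilon,\ 2k+2\sqrt{k(k-1)}-1\}$ [CS, B, CK] | $k+\varepsilon$ |
| $k$-matchoid, $k\ge3$, monotone | $4k$ [CK, CGQ] | $k+2\sqrt k+1+\varepsilon$ |
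| $k$-matchoid, $k\ge3$, non-monotone | $2k+2\sqrt{k(k+1)}+1$ [FKK] | $k+2\sqrt{k+1}+2+\varepsilon$ |

Theorem 2(a) shows that the $(k^2+\varepsilon)$-approximation of Crouch and Stubbs [CS] for linear objectives is optimal for every $k\ge2$.

The ratios in Theorem 3 were known for matchings [PS, LW] and for hypergraph $b$-matching with one extra matroid [HS]. The first two were also known for two matroids [GJS]. For monotone submodular matching in simple graphs, the better ratio $4.525$ is known [HMY]. The linear ratio in Theorem 3 is optimal for $k=2$ by [AJX]. We do not prove that it is optimal for $k\ge3$.

**Sources of the ideas.** The algorithm for Theorems 1 and 2 is the shifted weight-class algorithm of [ELMS]. We feed it marginal values as weights [CK] and use subsampling [FKK].

The lower bounds hide an optimal solution in successive phases, following [FNSZ]. The main new construction combines geometric weight classes with staggered knapsack capacities.

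Theorem 3 uses the local-ratio rule of [PS, GJS], its submodular form from [LW], and geometric classes to control memory. Its new ingredient is Lemma 8. This replaces the matroid kernels of [GJS], which need not exist for $k\ge3$.

## 2. Marginal values as weights

Write $f(e\mid S)=f(S+e)-f(S)$. We discard on arrival every $e$ for which $\{e\}$ is dependent or $f(e\mid\emptyset)\le0$. This does not change the optimum. Fix an optimal set $O$, of value $\mathrm{OPT}$.

Let $\mu=\max_e f(e\mid\emptyset)\le\mathrm{OPT}$. Let $\mu'$ denote the same maximum over the elements seen so far.

Our algorithms give an arriving element the permanent weight $w(e)=f(e\mid S_e)\le\mu'$, where $S_e$ is the currently stored set. Let $A$ be the set of elements ever stored, and $S$ the set stored at the end. Telescoping in arrival order and using submodularity gives

$$f(T)\ge f(\emptyset)+w(T)\quad\text{for all }T\subseteq S,\tag{1}$$

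$$f(O\cup A)\le f(\emptyset)+w(A)+w(O\setminus A).\tag{2}$$

Indeed, $S_e$ contains the elements of $T$ that precede $e$, and is contained in the set of elements of $A$ that precede $e$.

For monotone $f$ we have $f(O\cup A)\ge\mathrm{OPT}$. In general we use [BFNS, Lemma 2.2]: if $g$ is nonnegative and submodular, and a random set $A$ contains each element with probability at most $p$, then $\mathbb E\,g(A)\ge(1-p)g(\emptyset)$. Independence is not required. Taking $g(X)=f(O\cup X)$ gives, for such $A$,

$$\mathbb E\,f(O\cup A)\ge(1-p)\,\mathrm{OPT}.\tag{3}$$

## 3. Shifted weight classes: Theorems 1(b) and 2(b)

### The algorithm

The parameters are $\Gamma>1$, an integer $D\ge1$, and $p,\eta\in(0,1]$. Put $\beta=\Gamma^{1/D}$ and define the *windows*

$$W_j=[\beta^j,\Gamma\beta^j),\qquad j\in\mathbb Z.$$

For each residue of $j$ modulo $D$, the windows partition $(0,\infty)$. These are the $D$ shifted partitions of [ELMS].

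A window is *live* while it meets $[\eta\mu'/n,\mu']$. Each live window holds an independent set $M_j$, initially empty. The stored set is the union of these sets. When $e$ arrives:

1. Update $\mu'$, delete the sets of windows that are no longer live, and compute $w(e)$.
2. Call $e$ a *candidate* if some live window has $w(e)\in W_j$ and $M_j+e$ independent.
3. If $e$ is a candidate, toss one coin. With probability $p$, insert $e$ into all such $M_j$.

At the end, build the following independent sets greedily, adding each scanned element whenever possible.

- Scan $S$ in decreasing order of weight.
- For each $q\in\{D,2D\}$ and each residue modulo $q$, scan the sets $M_j$ with that residue in decreasing order of $j$.

Return the set $T$ of largest weight among these. The number of stored elements is

$$O\big(\rho\,(D+\log_\beta(n/\eta))\big).\tag{4}$$

### Analysis

Summing over the windows live at the end, let

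$$Z=\sum_j\beta^j|M_j|,\qquad H=\sum_jw(M_j).$$

**Lemma 4.** In any $k$-system,

$$\mathbb E\,f(O\cup A)\le f(\emptyset)+\frac{\mathbb E H}{p}+\frac{k(\beta-1)}{1-1/\Gamma}\,\mathbb EZ+\eta\,\mathrm{OPT}.$$

*Proof.* By (2), it suffices to bound $w(A\cup O)$. Call $e$ *heavy* if $w(e)\ge\eta\mu/n$. The other elements contribute at most $\eta\,\mathrm{OPT}$. Every window containing the weight of a heavy element stays live from that element's arrival to the end.

The heavy elements of $A$ therefore weigh at most $H$. Each candidate is accepted with conditional probability $p$ after its weight has been determined. So the heavy candidates have expected total weight at most $\mathbb EH/p$.

It remains to bound the set $O'$ of heavy non-candidates in $O$. Let $O'_j=\{o\in O':w(o)\in W_j\}$. No element of $O'_j$ can be added to $M_j$. Thus $M_j$ is a base of $M_j\cup O'_j$, and $|O'_j|\le k|M_j|$.

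If $\beta^a\le w(o)<\beta^{a+1}$, the lower endpoints of the $D$ windows containing $w(o)$ sum to

$$\beta^{a+1}\frac{1-1/\Gamma}{\beta-1}\ge w(o)\frac{1-1/\Gamma}{\beta-1}.$$

Hence $w(O')\frac{1-1/\Gamma}{\beta-1}\le\sum_j\beta^j|O'_j|\le kZ$. ∎

Suppose that, for some $R\ge1$, every run satisfies

$$\frac Hp+\frac{k(\beta-1)}{1-1/\Gamma}Z\le R\,w(T).\tag{5}$$

Then (1), (3) and Lemma 4 give ratio $R/(1-p-\eta)$. For monotone $f$ we take $p=1$ instead. This only decreases the values of $R$ below, and the ratio is $R/(1-\eta)$.

**Proof of Theorem 2(b).** We count as in [CS]. Let $T^*$ be the set obtained by scanning $S$ by weight. Its elements of weight at least $\beta^j$ form a base of $\{e\in S:w(e)\ge\beta^j\}\supseteq M_j$. There are thus at least $|M_j|/k$ of them, and

$$Z\le k\sum_{e\in T^*}\ \sum_{j:\beta^j\le w(e)}\beta^j\le\frac{k\beta}{\beta-1}\,w(T).$$

Also $H\le\Gamma Z$. So (5) holds with

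$$R=\frac{k^2\beta}{1-1/\Gamma}+\frac{k\beta\Gamma}{p(\beta-1)}.$$

Take $\delta=k^{-1/4}/4$, $\beta=1+\delta$ and $p=\eta=\delta$. Let $D$ be the least integer with $\Gamma=\beta^D\ge1/\delta$. The ratio is $k^2(1+O(\delta))+O(k/\delta^3)=k^2+O(k^{7/4})$. The memory bound follows from (4). ∎

For extendible systems we need the following form of a lemma in [FH].

**Lemma 5.** Let $Q$ and $M$ be independent in a $k$-extendible system. If greedily adding elements of $M$ to $Q$ produces $Q'$, then $|M\setminus Q'|\le k|Q|$.

*Proof.* Start from $B=M$ and insert the elements of $Q\setminus M$ one at a time. At each insertion apply extendibility, protecting the subset $B\cap Q'$. At most $k|Q|$ elements are deleted, none of them in $Q'$. The result is an independent subset of $Q\cup M$ containing $Q'$. By maximality it equals $Q'$. ∎

**Proof of Theorem 1(b).** Fix $q\in\{D,2D\}$ and a residue modulo $q$. Restrict all indices to this residue, so that the sets $M_j$ are disjoint. Let $T_j$ be the part of $M_j$ selected by the corresponding scan. By Lemma 5,

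$$|M_j\setminus T_j|\le k\sum_{j'>j}|T_{j'}|.$$

Put $\lambda=1+k/(\Gamma-1)$. For $q=D$, summing a geometric series gives

$$\sum_j\beta^j|M_j|\le\lambda\sum_j\beta^j|T_j|\le\lambda\,w(T).$$

For $q=2D$, we use that elements of $M_j$ weigh less than $\Gamma\beta^j$:

$$\sum_jw(M_j)\le\sum_jw(T_j)+\frac{k\Gamma}{\Gamma^2-1}\sum_j\beta^j|T_j|\le\lambda\,w(T).$$

Summing over residues gives $Z\le D\lambda\,w(T)$ and $H\le2D\lambda\,w(T)$. So (5) holds with

$$R=\Big(1+\frac k{\Gamma-1}\Big)\Big(\frac{kD(\beta-1)}{1-1/\Gamma}+\frac{2D}p\Big).$$

Let $\ell=\ln k$. Take $\Gamma=k\ell$, $D=\lceil\ell^3\rceil$ and $p=\eta=\ell^{-2}$. Then $D(\beta-1)=\ell+\ln\ell+O(1/\ell)$, and the ratio is

$$k\big(\ell+\ln\ell+O(\ell^{-1})\big)\big(1+\ell^{-1}+O(\ell^{-2})\big)+O(\ell^5)=k(\ell+\ln\ell+1+o(1)).$$

Since $1/\ln\beta=O(\ell^2)$, the memory bound follows from (4). ∎

## 4. Hiding an optimal solution

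Both lower bounds use a stream of $P$ phases $E_1,\dots,E_P$. Each phase has $N$ elements, so $n=PN$. All elements of $E_t$ have the same fixed weight $w_t$.

Each phase contains a *hidden* set $U_t$ of a prescribed size $u_t$. Put $U=\bigcup_tU_t$, and call elements outside $U$ *plain*. For every choice of hidden sets we will define an independence system with these properties:

- **(H1)** Its restriction to the first $t$ phases depends only on $U_1,\dots,U_{t-1}$.
- **(H2)** The set $U$ is independent.
- **(H3)** Every independent set of plain elements weighs at most $w(U)/r$.

**Lemma 6.** Under (H1)–(H3), every one-pass algorithm with $s$ bits of memory has, on some instance, expected value at most

$$w(U)\Big(\frac1r+\frac1N+\sqrt{\frac sN}\Big).$$

Consequently, for fixed $\gamma>0$ and large $N$, ratio $r-\gamma$ requires $s=\Omega(\gamma^2n/(Pr^4))$.

*Proof.* Choose the hidden sets independently and uniformly. Give the element at position $i$ of phase $t$ the name $(t,i,x_{t,i})$, where the tags $x_{t,i}$ are independent and uniform in $\{1,\dots,N\}$. Names have $O(\log n)$ bits.

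Independence depends only on positions. We even let the algorithm query any positions that have arrived without supplying their tags. Its output must list correct names and be independent; otherwise it has value zero.

Fix $t$. Condition on the algorithm's random bits, and on the tags and hidden sets of all other phases. Let $\sigma$ be the memory state at the end of phase $t$. By (H1), $\sigma$ is a function of the tags $x_t$ alone. Hence $U_t$ is independent of $(x_t,\sigma)$. The final output is a function of $(\sigma,U_t)$.

Let $\pi_i$ be the best probability of guessing $x_{t,i}$ from $\sigma$. Compare the joint law of $(x_{t,i},\sigma)$ with the product of its marginals. Pinsker's inequality gives

$$\pi_i\le\frac1N+\sqrt{I(x_{t,i};\sigma)}.$$

The tags are independent, so $\sum_iI(x_{t,i};\sigma)\le I(x_t;\sigma)\le s$. By concavity, the average of the $\pi_i$ is at most $1/N+\sqrt{s/N}$.

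For each fixed $U_t$, position $i$ appears in a valid output with probability at most $\pi_i$. Averaging over $U_t$, the expected number of its elements in a valid output is at most $u_t(1/N+\sqrt{s/N})$. Multiply by $w_t$, sum over $t$, and bound the plain part of the output by (H3). This proves the first claim.

The second follows from $\mathrm{OPT}\ge w(U)$ and $1/(r-\gamma)-1/r\ge\gamma/r^2$. ∎

## 5. The $k\ln k$ lower bound: Theorem 1(a)

We use about $k\ln k$ knapsack constraints. Their capacities are staggered so that adding a light element can overflow only a small fraction of the knapsacks belonging to heavier classes.

### Construction

Set

$$d=\lceil\sqrt k\rceil,\qquad\beta=1+\frac1d,\qquad h=\Big\lfloor\frac{k-1}{d+1}-\ln k\Big\rfloor,\qquad\kappa=h(d+1),\qquad J=\lfloor\log_\beta\kappa\rfloor.$$

Since $1/(d+1)\le\ln\beta\le1/d$, we have $d\ln\kappa-1\le J\le(d+1)\ln k$. Also $\kappa=k-O(\sqrt k\log k)$. Therefore

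$$\kappa+J+1\le k,\qquad\beta^J\le\kappa,\qquad P:=hJ\ge k\ln k-O(\sqrt k\log^2k).\tag{6}$$

Divide the $P$ phases into $J$ consecutive *classes* of $h$ phases each. A phase $t$ in class $j$ has weight $w_t=\beta^{j-1}\in[1,k]$ and hidden-set size $u_t=\lfloor k^3/w_t\rfloor$. Define loads and capacities by

$$L_t(X)=w(X\cap E_t)+\sum_{t'<t}w\big(X\cap(E_{t'}\setminus U_{t'})\big),\qquad C_t=k^3+\frac1h\sum_{t'<t}w_{t'}.$$

A set $X$ is independent if $L_t(X)\le C_t$ for all $t$. Since $C_t\le k^3+Jk\le k^3+k^2$, we have $\rho\le2k^3P$.

For (H1), let $X$ lie in the first $t$ phases. For $t'>t$ we have $L_{t'}(X)\le L_t(X)$ and $C_{t'}\ge C_t$. So only the first $t$ constraints matter, and they involve only $U_1,\dots,U_{t-1}$.

Property (H2) holds because $L_t(U)=u_tw_t\le k^3$.

A plain independent set $X$ has $w(X)=L_P(X)\le k^3+k^2$, whereas $w(U)\ge P(k^3-k)$. So (H3) holds with $r=P(1-1/k)$.

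**Lemma 7.** This system is $k$-extendible.

*Proof.* Let $A\subseteq B$ and $e\notin B$, with $B$ and $A+e$ independent. Let $e$ belong to class $a$, so $w(e)=\beta^{a-1}$.

Call phase $t$ *violated* if $L_t(B+e)>C_t$. A violated phase is no earlier than the phase of $e$. It therefore satisfies

$$0\le C_t-L_t(B)<w(e)\le w_t.\tag{7}$$

Let $Y=Y_0\cup Y_1$, where:

- $Y_0$ consists of the earliest $\lceil w(e)\rceil$ plain elements of $B\setminus A$, or all of them if there are fewer;
- $Y_1$ contains one element of $(B\setminus A)\cap E_t$ for each violated $t$ for which this set is nonempty.

*The set $(B\setminus Y)+e$ is independent.* Consider a violated phase $t$. Its excess load is at most $w(e)$. If $B\setminus A$ meets $E_t$, then deleting $Y_1$ removes load at least $w_t\ge w(e)$.

Otherwise, the elements of $B\setminus A$ counted by $L_t$ are exactly its plain elements from earlier phases. If all of these lie in $Y_0$, the remaining load is $L_t(A+e)\le C_t$. If not, $Y_0$ consists of $\lceil w(e)\rceil$ of them. Each weighs at least $1$, so enough load is removed.

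*The set $Y$ has at most $k$ elements.* Fix a class $j\ge a$ and put $v=\beta^{j-1}$. For every phase $t$ of this class, $L_t(B)$ is the weight of the plain elements of $B$ in earlier classes plus an integer multiple of $v$. Thus $L_t(B)$ is constant modulo $v$ throughout the class.

Meanwhile, $C_t$ increases by $v/h$ from each phase to the next. Modulo $v$, the $h$ slacks $C_t-L_t(B)$ are therefore equally spaced on a circle of length $v$. By (7), violated phases have their slacks in a half-open arc of length $w(e)$. So at most $\lceil h\,w(e)/v\rceil$ phases of class $j$ are violated.

Summing over classes, and using $h/(1-1/\beta)=\kappa$ and (6),

$$|Y_1|\le J+h\sum_{j=a}^J\beta^{a-j}=J+\kappa\Big(1-\frac{w(e)}{\beta^J}\Big)\le J+\kappa-w(e).$$

Since $|Y_0|\le w(e)+1$, we get $|Y|\le J+\kappa+1\le k$. ∎

Lemma 6 with $\gamma=1$, together with (6), now proves Theorem 1(a). ∎

## 6. The exact bound for $k$-systems: Theorem 2(a)

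Use $J=\lceil2k^3/\varepsilon\rceil$ consecutive classes of $k$ phases each. For $j=J,J-1,\dots,1$, define

$$b_j=k\sum_{j'>j}m_{j'},\qquad m_j=kJ(b_j+1).$$

In class $j$, elements weigh $1/m_j$, and each phase has $m_j-b_j$ hidden elements. A set $X$ is independent if it satisfies two rules for every class $j$.

- **(R1)** For each phase $t$ of class $j$, the number of elements of $X$ in $E_t$, plus the number of plain elements of $X$ in earlier phases of class $j$, is at most $m_j$.
- **(R2)** If $X$ meets a class later than $j$, then $X$ has at most $m_j/k$ plain elements in class $j$.

Both rules are preserved under taking subsets.

Write $X_j$ for the part of $X$ in class $j$. Let $I$ be independent, and apply (R1) to the last phase of class $j$. This shows that $I_j$ has at most $m_j$ plain elements, and that

$$|I_j|\le m_j+(k-1)(m_j-b_j)\le km_j-b_j.\tag{8}$$

In particular, $I$ has at most $b_j$ elements in classes after $j$, and $\rho$ is bounded independently of $N$.

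**This is a $k$-system.** Let $B$ be a base of a nonempty set $X$, and let $I\subseteq X$ be independent. Singletons are independent, so $B$ is nonempty. Let $\ell$ be the last class that $B$ meets.

We first show that $|I_j|\le k|B_j|$ for $j\le\ell$. If $|B_j|\ge m_j$, this follows from (8).

Suppose $|B_j|<m_j$. Adding an element of $X_j\setminus B$ to $B$ cannot violate (R1), or (R2) for another class. So it must violate (R2) for class $j$. This requires that $j<\ell$, that the element is plain, and that $B_j$ already has $m_j/k$ plain elements.

Thus $B_j$ contains all hidden elements of $X_j$. It also contains either all plain elements of $X_j$ or $m_j/k$ of them. Since $I_j$ has at most $m_j$ plain elements, $|I_j|\le k|B_j|$. The same argument shows that $|B_\ell|<m_\ell$ implies $B_\ell=X_\ell$.

If $X$ has no element after class $\ell$, we are done. Otherwise, only (R2) for class $\ell$ can prevent adding such an element to $B$. Hence $|B_\ell|>m_\ell/k\ge b_\ell$. There are two cases.

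- If $|B_\ell|\ge m_\ell$, then $|I_\ell|+b_\ell\le k|B_\ell|$ by (8).
- If $|B_\ell|<m_\ell$, then $I_\ell\subseteq B_\ell$, so $|I_\ell|+b_\ell\le2|B_\ell|\le k|B_\ell|$.

In both cases $I$ has at most $k|B_\ell|$ elements in classes $\ell$ and later. Therefore $|I|\le k|B|$.

**The hiding properties.** Consider a set within the first $t$ phases. Rule (R1) for later phases is either trivial or implied by (R1) for phase $t$. Rule (R2) applies only to earlier classes. This gives (H1).

The set $U$ is independent, and

$$w(U)=\sum_jk(1-b_j/m_j)\ge kJ-1.$$

A plain independent set weighs at most $1$ in its last class and at most $1/k$ in each earlier class. Moreover,

$$\frac{kJ-1}{1+(J-1)/k}=k^2-\frac{k^3-k^2+k}{J+k-1}\ge k^2-\frac\varepsilon2.$$

So (H3) holds with $r=k^2-\varepsilon/2$. Lemma 6 with $\gamma=\varepsilon/2$ proves Theorem 2(a). ∎

## 7. Matroid intersection and matchoids: Theorem 3

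Let $N(e)=\{i:e\in E_i\}$, which is given when $e$ arrives. By adding free one-element matroids, we may assume $|N(e)|=k$. Let $r_i$ and $\mathrm{span}_i$ denote rank and span in matroid $i$. In this section, $X_i$ means $X\cap E_i$.

### The forward pass

The parameters are $\alpha\ge1$, $\tau\ge0$ and $p\in(0,1]$. The algorithm stores the set $A$ of all accepted elements. Each accepted $e$ has a *gain* $g(e)>0$ and a *level* $v_i(e)$ for each $i\in N(e)$. For $x>0$, put

$$F_i(x)=\{e\in A_i:v_i(e)\ge x\}.$$

For $i\in N(e)$ and a set $X$, define

$$\theta_i(e\mid X)=\int_0^\infty\mathbf 1\big[e\in\mathrm{span}_i(F_i(x)\cup X_i)\big]\,dx\in[0,\infty].$$

The integrand is nonincreasing in $x$. Write $\theta_i(e)=\theta_i(e\mid\emptyset)$ and $\Theta(e)=\sum_{i\in N(e)}\theta_i(e)$. These last two quantities are finite and can only increase as $A$ grows.

An arriving $e$ is a *candidate* if $w(e)>\alpha\Theta(e)$ and $w(e)\ge\tau$. A candidate is accepted with probability $p$. On acceptance, using the values just before its insertion, set

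$$g(e)=w(e)-\Theta(e),\qquad v_i(e)=\theta_i(e)+g(e).$$

Let $e_1,\dots,e_m$ be the accepted elements in order. Put $G_t=\sum_{s\le t}g(e_s)$ and $G=G_m$. A superscript $t$ refers to the state after $t$ acceptances.

### Extracting a solution

**Lemma 8.** An independent set $X\subseteq A$ with $w(X)\ge G$ can be found in polynomial time.

*Proof.* Start with $X=\emptyset$, and process $t=m,m-1,\dots,1$. At step $t$, write $e=e_t$ and $g=g(e)$, and compute

$$d_i=\theta_i^{t-1}(e\mid X)-\theta_i^{t-1}(e)\in[0,\infty]\qquad(i\in N(e)).$$

**Add $e$ to $X$ if and only if $\sum_id_i<g$.**

The integrands change only at stored levels, so this takes polynomial time. If $e$ is added, every $d_i$ is finite. Since $F_i^{t-1}(x)$ is empty for large $x$, this implies $e\notin\mathrm{span}_i(X_i)$ for all $i\in N(e)$. So $X$ stays independent.

For independent $X$, define its *price* at time $t$ by

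$$\pi^t(X)=\sum_i\int_0^\infty\Big(|X_i|+r_i(F_i^t(x))-r_i(F_i^t(x)\cup X_i)\Big)dx.$$

The price is finite, and $\pi^t(\emptyset)=\pi^0(X)=0$.

Accepting $e$ inserted it into $F_i(x)$ exactly for $x\le v_i(e)$. Hence, for $i\in N(e)$,

$$\int_0^\infty\Big(r_i(F_i^t(x)\cup X_i)-r_i(F_i^{t-1}(x)\cup X_i)\Big)dx=\big(v_i(e)-\theta_i^{t-1}(e\mid X)\big)^+=(g-d_i)^+.\tag{9}$$

With $\emptyset$ in place of $X$, this integral equals $g$. Subtracting gives

$$\pi^t(X)-\pi^{t-1}(X)=\sum_{i\in N(e)}\min(g,d_i).\tag{10}$$

If $X+e$ is independent, the definition of the price also gives

$$\pi^{t-1}(X+e)-\pi^{t-1}(X)=\sum_{i\in N(e)}\theta_i^{t-1}(e\mid X)=w(e)-g+\sum_id_i.\tag{11}$$

Track the potential $w(X)+G_t-\pi^t(X)$ as $t$ decreases by one.

- If $e$ is skipped, then $\sum_id_i\ge g$. By (10), the potential changes by $-g+\sum_i\min(g,d_i)\ge0$.
- If $e$ is added, then every $d_i<g$. By (10) and (11), the potential changes by $w(e)-g+\sum_id_i-\big(w(e)-g+\sum_id_i\big)=0$.

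The potential starts at $G$ and ends at $w(X)$. ∎

The algorithm returns this set $X$. By (1), $f(X)\ge f(\emptyset)+G$.

### Comparison with the optimum

At most $r_i(F_i^m(x))$ elements of the independent set $O_i$ lie in $\mathrm{span}_i(F_i^m(x))$. Summing (9) with $X=\emptyset$ over all acceptances therefore gives

$$\sum_{o\in O}\Theta^m(o)\le\sum_i\int_0^\infty r_i(F_i^m(x))\,dx=kG.\tag{12}$$

We also use three direct consequences of the acceptance rule. Here $\Theta(o)$ is the value at arrival.

- A non-candidate $o$ has $w(o)\le\alpha\Theta^m(o)+\tau$.
- An accepted $o$ has $\theta_i^m(o)\ge v_i(o)$, so $\Theta^m(o)\ge\Theta(o)+kg(o)\ge w(o)$.
- If $\alpha>1$ and $c=\alpha/(\alpha-1)$, every accepted $e$ has $w(e)\le c\,g(e)$. Hence $w(A)\le cG$.

**Linear objectives.** Take $p=1$. The first two facts and (12) give

$$\mathrm{OPT}\le\alpha kG+\rho\tau.$$

For $\alpha=1$ and $\tau=0$, the forward pass is the local-ratio rule of [GJS] applied to $k$ matroids. Its stored set thus contains a $k$-approximation, as they conjectured. For the streaming algorithm we take $\alpha=1+\varepsilon/(2k)$.

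**Monotone objectives.** Take $p=1$. By (2) and (12),

$$\mathrm{OPT}\le f(\emptyset)+(c+\alpha k)G+\rho\tau.$$

With $\alpha=1+1/\sqrt k$, we have $c+\alpha k=(\sqrt k+1)^2$.

**Non-monotone objectives.** Take $p=1/(\alpha k+1)$, so that $1-p=\alpha kp$. Condition on the history before $o\in O$ arrives. If $o$ is a candidate, put $g=w(o)-\Theta(o)$. Then, conditionally,

$$\mathbb E\big[w(o)\mathbf 1[o\notin A]\big]=(1-p)(\Theta(o)+g)\le\alpha(\Theta(o)+pkg)\le\alpha\,\mathbb E\,\Theta^m(o).$$

Together with the bound for non-candidates and (12), this gives $\mathbb E\,w(O\setminus A)\le\alpha k\,\mathbb EG+\rho\tau$. By (2) and (3),

$$(1-p)\,\mathrm{OPT}\le f(\emptyset)+(c+\alpha k)\,\mathbb EG+\rho\tau.$$

With $\alpha=1+\sqrt{k+1}/k$, we have $(c+\alpha k)/(1-p)=(\sqrt{k+1}+1)^2$.

In all three cases $c=O(k/\varepsilon)$. The ratios of Theorem 3 follow once $\rho\tau\le\eta\,\mathrm{OPT}$, where $\eta$ is a sufficiently small constant multiple of $\varepsilon/k$.

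### Memory

**Lemma 9.** For each $y>0$, at most $2ck\rho$ accepted elements have gain in $[y,2y)$.

*Proof.* Let $Q$ be the set of these elements. For $e\in Q$ and $i\in N(e)$, consider the interval $(\theta_i(e),v_i(e)]$ at the arrival of $e$. Its length is at least $y$, and $v_i(e)\le w(e)<2cy$. So it contains $ay$ for some integer $1\le a\le2c$. Give $e$ the colour $a$ in matroid $i$.

On arrival, $e$ was not spanned by $F_i(ay)$, and that set contained all earlier elements of colour $a$ in matroid $i$. Each colour class is therefore independent in matroid $i$. Hence every $Q'\subseteq Q_i$ has $|Q'|\le2c\,r_i(Q')$.

Let $B$ be a base of $Q$ in the matchoid. Every element of $Q$ lies in some $\mathrm{span}_i(B_i)$. Thus $|Q|\le2c\sum_i|B_i|\le2ck\rho$. ∎

All gains lie in $[\tau/c,\mu']$. So a run with $0<\tau\le\mu'$ stores $O(ck\rho\log(2c\mu'/\tau))$ elements.

To choose $\tau$ without knowing $\mu$, put $\Lambda=n/\eta$ and consider one run for each $\tau=\Lambda^j$, $j\in\mathbb Z$. A run with $\tau>\mu'$ has accepted nothing, so it need not be started yet. Discard a run once $\mu'\ge\Lambda^2\tau$. At most two runs are active at any time, and they store

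$$O\big(ck\rho\log(c\Lambda)\big)=O\big(k^2\varepsilon^{-1}\rho\log(kn/\varepsilon)\big)$$

elements, each with $O(k)$ associated numbers.

At the end, use the run with $\Lambda\tau\le\mu<\Lambda^2\tau$. This choice does not depend on any coin, and it satisfies $\rho\tau\le\eta\mu\le\eta\,\mathrm{OPT}$. This proves Theorem 3. ∎

In this section, $n$ can be replaced by any known upper bound on $\rho$. For matroid intersection, the smallest of the $k$ ranks will do.

## References

- **[AJX]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656.
- **[B]** A. Badanidiyuru Varadaraja. Buyback problem: Approximate matroid intersection with cancellation costs. ICALP 2011.
- **[BFLS]** N. Buchbinder, M. Feldman, S. Liu, S. Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296.
- **[BFNS]** N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
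- **[CGQ]** C. Chekuri, S. Gupta, K. Quanrud. Streaming algorithms for submodular function maximization. ICALP 2015.
- **[CK]** A. Chakrabarti, S. Kale. Submodular maximization meets streaming: Matchings, matroids, and more. arXiv:1309.2038.
- **[CS]** M. Crouch, D. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. APPROX 2014.
- **[ELMS]** L. Epstein, A. Levin, J. Mestre, D. Segev. Improved approximation guarantees for weighted matching in the semi-streaming model. arXiv, July 2009.
- **[FH]** M. Feldman, R. Haba. Almost optimal semi-streaming maximization for k-extendible systems. arXiv:1906.04449.
- **[FKK]** M. Feldman, A. Karbasi, E. Kazemi. Do less, get more: Streaming submodular maximization with subsampling. arXiv:1802.07098.
- **[FNSZ]** M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. Submodular maximization subject to matroid intersection on the fly. arXiv:2204.05154.
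- **[GJS]** P. Garg, L. Jordan, O. Svensson. Semi-streaming algorithms for submodular matroid intersection. Mathematical Programming, 2023; arXiv:2102.04348.
- **[HKFK]** R. Haba, E. Kazemi, M. Feldman, A. Karbasi. Streaming submodular maximization under a k-set system constraint. arXiv:2002.03352.
- **[HMY]** M. Hajiaghayi, M. Monemizadeh, X. Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129.
- **[HS]** C.-C. Huang, F. Sellier. Semi-streaming algorithms for submodular function maximization under b-matching, matroid, and matchoid constraints. arXiv:2107.13071.
- **[LW]** R. Levin, D. Wajc. Streaming submodular matching meets the primal-dual method. arXiv:2008.10062.
- **[PS]** A. Paz, G. Schwartzman. A (2+ε)-approximation for maximum weight matching in the semi-streaming model. SODA 2017.
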